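\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title[Blow-up for the Landau--Coulomb equation]{Finite-time blow-up for the Landau--Coulomb equation in an absorbing cusp and with a small H\"older source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two blow-up theorems for the inhomogeneous Landau equation with Coulomb interactions in three dimensions. The first concerns the unforced equation in a bounded domain with one thin cusp and an absorbing boundary. If the initial data is positive at the tip of the cusp at zero velocity, then no solution stays bounded for all time, however small and smooth the data is. For Maxwellian data, we find the blow-up time and the $L^\infty$ norm of the solution exactly. The second theorem concerns the whole space. We construct a smooth, nonnegative, compactly supported solution that becomes unbounded at one point, under a source term that is arbitrarily small in a H\"older norm up to and beyond the blow-up time. The unforced problem without boundary remains open.
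\end{abstract}

\maketitle

\section{Introduction}

The Landau equation governs the density $f(t,x,v)\geq 0$ of particles in a collisional plasma. For positions and velocities in three dimensions, it is
\begin{equation}\label{e:main}
\partial_t f+v\cdot\nabla_x f=Q(f,f),
\end{equation}
where
\[
Q(g,f)=\nabla_v\cdot\int_{\R^3}a(v-w)[g(w)\nabla f(v)-f(v)\nabla g(w)]\dd w,\qquad a(u)=|u|^{\gamma+2}\Big(I-\frac{u\otimes u}{|u|^2}\Big).
\]
The usual range of the exponent is $\gamma\in[-3,1]$. We treat $\gamma=-3$, the Coulomb case that describes actual plasmas. The operator then takes the form
\begin{equation}\label{e:nondiv}
Q(g,f)=\tr(\bar a^gD_v^2f)+8\pi gf,\qquad \bar a^g=a*_vg .
\end{equation}

Large data give rise to solutions on a short time interval throughout the range of $\gamma$. This was shown for regular data in \cite{HY,HST19,Cha}, and for merely bounded data by Henderson--Snelson--Tarfulea \cite{HST20} when $\gamma<0$ and by Snelson--Taylor \cite{ST} when $\gamma\in[0,1]$. The problem behind these works is whether the restriction to short times is real. In the space homogeneous case it is not, by the theorem of Guillen--Silvestre \cite{GS}. In the inhomogeneous case, Bedrossian et al.\ \cite{BCG} found singularities for $\gamma\in(\sqrt3,2]$, well outside the physical range.

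For Coulomb interactions, the maximum principle and \eqref{e:nondiv} bound $\|f(t)\|_{L^\infty}$ by the solution of $M'=8\pi M^2$. This estimate discards the diffusion entirely, and so it raises two questions:
\begin{enumerate}
\item Can the reaction term $8\pi f^2$ defeat the diffusion and make a solution unbounded?
\item Can this happen at an interior point, starting from smooth, compactly supported data?
\end{enumerate}
We answer the first affirmatively for the unforced equation in a domain with a cusp. We answer the second affirmatively after allowing a small H\"older continuous source.

\subsection{Main results}

Write $x=(x_1,x')$ and $v=(v_1,v')$, and set
\[
k(s)=\exp(\exp(s^{-3})),\qquad r(s)=e^{-k(s)}.
\]
Let $\Omega\subset\R^3$ be a bounded domain whose boundary is smooth except at the origin, such that for some $s_1>0$,
\[
\Omega\cap\{x_1<s_1\}=\{0<x_1<s_1,\ |x'|<r(x_1)\}.
\]
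Let $\mathbf n$ be the outer normal, $\cT=\partial_t+v\cdot\nabla_x$, and $\br v=\sqrt{1+|v|^2}$. By a \emph{solution with absorbing boundary} on $[0,T)$ we mean a continuous $f\geq0$ on $[0,T)\times\Omega\times\R^3$ such that:
\begin{itemize}
\item $\br v^6f$ is bounded on $[0,t_1]\times\Omega\times\R^3$ for each $t_1<T$;
\item $\cT f$ and $D_v^2f$ belong to $L^2_{\rm loc}((0,T)\times\Omega\times\R^3)$, and \eqref{e:main} holds almost everywhere;
\item $f$ tends to zero at every point $(t,x,v)$ with $0<t<T$, $x\in\partial\Omega\setminus\{0\}$ and $v\cdot\mathbf n(x)<0$.
\end{itemize}

\begin{theorem}\label{t:cusp}
Let $f_0$ be continuous and positive on $\overline\Omega\times\R^3$, with $\br v^6f_0$ bounded. Put $F_0=\sup f_0$ and $F_*=f_0(0,0)$.
\begin{enumerate}
\item[(a)] There is a solution with absorbing boundary and initial data $f_0$ on $[0,1/(8\pi F_0))$.
\item[(b)] If $f$ is any such solution on an interval $[0,T)$, then $T\leq 1/(8\pi F_*)$, and
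\[
\|f(t)\|_{L^\infty}\geq\frac{F_*}{1-8\pi F_*t},\qquad 0\leq t<T.
\]
\item[(c)] If $F_*=F_0$, then equality holds in \textup{(b)}. In particular, the solution in \textup{(a)} blows up at time $1/(8\pi F_0)$.
\end{enumerate}
\end{theorem}

Several points are worth noting:
\begin{itemize}
\item Part (c) applies to the Maxwellians $f_0=F_0e^{-|v|^2}$, for every $F_0>0$. Thus there is no global theory in this domain even for small analytic data.
\item We do not prove uniqueness and do not need it, since (b) and (c) hold for every solution.
\item The large values of $f$ occur near $(x,v)=(0,0)$. The proof needs the data to be positive there, and it needs a very thin cusp. It says nothing about smooth domains.
\end{itemize}

Our second result involves no boundary.

\begin{theorem}\label{t:source}
There is $\alpha\in(0,1)$ with the following property. For every $\eps>0$ there exist $T>0$, a compactly supported function $S$ with $\|S\|_{C^\alpha([0,\infty)\times\R^6)}\leq\eps$, and a nonnegative $f\in C^\infty([0,T)\times\R^6)$ supported in $\{|x|,|v|\leq3\}$, such that
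\[
\partial_tf+v\cdot\nabla_xf=Q(f,f)+S\quad\text{on }[0,T)\times\R^6,\qquad
\frac{c}{T-t}\leq\|f(t)\|_{L^\infty}\leq\frac{C}{T-t}.
\]
As $t\to T$, the $x$-support of $f(t)$ shrinks to the origin, and $\|f(t)\|_{L^\infty_xL^p_v}\to0$ for each $p<\infty$.
\end{theorem}

Free transport with this source would keep $f$ bounded, so the blow-up is produced by the collisions. The theorem rules out any global $L^\infty$ estimate for nonnegative solutions that tolerates a small H\"older source.

We stress what is not proved. Neither theorem decides global regularity for \eqref{e:main} on $\R^3$ or on the torus, and neither covers $\gamma>-3$. In Theorem \ref{t:source}, the source changes sign and keeps the gas close to vacuum around the singular point. Without a source, vacuum fills instantly, and a singularity with these $L^p_v$ bounds is excluded by \cite{SS}.

\subsection{Related work}

The closest result is \cite{BCG}, which lifts implosions of the compressible Euler equations to the Landau equation with $\gamma\in(\sqrt3,2]$. See \cite{JSW} for the cutoff Boltzmann equation. In \cite{BCG} the density $f$ stays bounded while its moments blow up, which is the opposite of Theorem \ref{t:source}. For the Coulomb case, Golding--Henderson \cite{GH} showed that solutions continue as long as $\int\|f(t)\|_{L^\infty}\dd t$ is finite. In Theorem \ref{t:cusp}(c) and Theorem \ref{t:source} this integral diverges only logarithmically. Further obstructions to blow-up appear in \cite{BGS,GHS}.

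Blow-up is also known after the collision operator is altered, by deleting the loss term \cite{ACI} or by enlarging the reaction term \cite{Chen}. Singularities of homoenergetic solutions, which have infinite mass, are studied in \cite{CGN}. In smooth bounded domains with reflecting walls, global solutions exist near equilibrium; see \cite{OW} and its references.

Our two settings have precedents for the incompressible Euler equations, where singularities have been constructed in domains with cusps or corners \cite{KZ,EJ} and under non-smooth forcing \cite{CMZ}. The mechanisms here are different.

\subsection{Difficulties and proof strategy}

The reaction term sees only the value of $f$ at one velocity, while $\bar a^f$ is an integral over all velocities. Both proofs remove particles so as to make the integral small without lowering the value. This is reminiscent of evaporative cooling in atomic physics.

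\subsubsection{The cusp}
The walls absorb all particles except those moving almost parallel to the axis. In velocity space, $f$ is therefore concentrated in a needle of some small width $w$, and we prove that $\bar a^f\lesssim w^2\log(1/w)$. Because of the logarithm, diffusion would flatten a needle of fixed width before the reaction could act. We must instead follow particles that drift into the cusp so fast that $w$ keeps decreasing, and this dictates the shape of $r$. For these particles, the equation reduces to $f'=8\pi f^2$ up to an arbitrarily small error. As in \cite{HST20,ST}, the tools are barriers for \eqref{e:nondiv}.

\subsubsection{The source}
When a cloud expands from a pinhole, the local velocity distribution is a copy of the transmission profile of the hole. For Coulomb interactions, the expansion does not slow the collisions, and each part of the cloud follows the space homogeneous equation (compare \cite{CGN,Li}). If the profile has a flat top, its height grows by a fixed factor. We then pass the cloud through a much smaller pinhole and repeat.

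A small source cannot absorb the unwanted part of the cloud, since $f$ is large there. It can, however, create a faint beam of fast particles. The cloud is so cold that this beam spreads it over a much larger set of velocities, and what remains is small enough to be removed.

\subsection{Notation}
We write $A\lesssim B$ for $A\leq CB$, and $A\approx B$ if also $B\lesssim A$. The function $\chi$ is a smooth radial cutoff, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$, with $0\leq\chi\leq1$.

\subsection{Outline of the paper}
Section \ref{s:prelim} collects preliminary facts. Section \ref{s:decay} bounds the diffusion in the cusp, Section \ref{s:lower} proves Theorem \ref{t:cusp}(b) and (c), and Section \ref{s:exist} proves part (a). Section \ref{s:source}, which is independent of Sections \ref{s:decay}--\ref{s:exist}, proves Theorem \ref{t:source}.

\section{Preliminaries and known results}\label{s:prelim}

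\subsection{Coefficient bounds}
For $g\geq0$ we have
\[
\tr\bar a^g=2|\cdot|^{-1}*g,\qquad |\nabla\cdot\bar a^g|\leq2|\cdot|^{-2}*g,\qquad \partial_{ij}\bar a^g_{ij}=-8\pi g.
\]
Hence, if $g\leq M\br{v/R}^{-6}$, then $|\bar a^g|\leq CMR^2$ and $|\nabla\cdot\bar a^g|\leq CMR$.

\begin{lemma}\label{l:elliptic}
If $0\leq g\leq K\br v^{-6}$, $|v|\leq R$ and $\tr\bar a^g(v)\geq\Lambda_0>0$, then $\bar a^g(v)\geq\lambda_0I$, where $\lambda_0>0$ depends only on $K$, $R$ and $\Lambda_0$.
\end{lemma}

\begin{proof}
Let $e$ be a unit vector. The vectors $u$ within angle $\vartheta$ of $\pm e$ contribute at most $C_RK\vartheta^2$ to $\int|u|^{-1}g(v-u)\dd u$. Therefore $e\cdot\bar a^g(v)e\geq\sin^2\vartheta\,(\Lambda_0/2-C_RK\vartheta^2)$. Take $\vartheta$ small.
\end{proof}

\subsection{Linear estimates}
We use three known results.
\begin{enumerate}
\item[(L1)] \cite{GIMV} Weak solutions of $\cT f=\nabla_v\cdot(A\nabla_vf)+b\cdot\nabla_vf+s$, with $A$ uniformly elliptic and $A,b,s$ bounded, satisfy interior H\"older estimates in terms of these bounds and $\|f\|_{L^2}$.
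\item[(L2)] \cite{BCM} For $\cT f=\tr(AD_v^2f)+s$, with $A$ continuous and uniformly elliptic, the interior $L^2$ norms of $\cT f$ and $D_v^2f$ are bounded by $C(\|f\|_{L^2}+\|s\|_{L^2})$. The constant depends on $A$ only through its ellipticity and its modulus of continuity.
\item[(L3)] (Oleinik; see \cite[Section 3.2]{SV}) Let $m\geq2$, and let $A\geq0$, $b$ and $c$ be bounded in $W^{m,\infty}(\R^d)$ uniformly in $\tau$. The problem $\partial_\tau u=\tr(AD^2u)+b\cdot\nabla u+cu$ with $u(0)\in W^{m,\infty}$ has a unique bounded solution. It obeys the maximum principle and
\[
\|u(\tau)\|_{W^{m,\infty}}\leq C_{m,d}\,e^{B\tau}\|u(0)\|_{W^{m,\infty}},
\]
where $B$ depends only on $m$, $d$ and the bounds for the coefficients.
\end{enumerate}

\subsection{Comparison}
The next lemma uses no ellipticity, which is important because $\bar a^f$ degenerates at the tip.

\begin{lemma}\label{l:compare}
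Let $f$ be a solution with absorbing boundary on $[0,T)$, and let $t_1<T$. Let $u$ be continuous on $(0,t_1]\times\Omega\times\R^3$, with $0\leq u\lesssim\br v^{-6}$. Let $\zeta(t,x)\geq0$ be Lipschitz, with compact support in $[0,t_1]\times\Omega$. Suppose that on the set $\{u>0,\ \zeta>0\}$ we have $\cT u,D_v^2u\in L^2_{\rm loc}$ and
\begin{equation}\label{e:sub}
\cT u-\tr(\bar a^fD_v^2u)\leq Cu.
\end{equation}
Then
\begin{equation}\label{e:kato}
\frac{d}{dt}\iint\zeta u\dd v\dd x\leq\iint(\cT\zeta+C\zeta)u\dd v\dd x.
\end{equation}
If these hypotheses hold on all of $\{u>0\}$, if $u\leq f$, and if $\iint u(t)\to0$ as $t\to0$, then $u\equiv0$.
\end{lemma}

\begin{proof}
Let $\beta$ be smooth and convex, equal to zero near the origin, with $0\leq\beta'\leq1$. Where $\zeta>0$, we have $\cT\beta(u)\leq\tr(\bar a^fD_v^2\beta(u))+Cu$. Two integrations by parts give
\[
\int\tr(\bar a^fD_v^2\beta(u))\dd v=-8\pi\int f\beta(u)\dd v\leq0.
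\]
Multiply by $\zeta$, integrate, and let $\beta(u)\uparrow u$ to obtain \eqref{e:kato}.

For the last claim, let $d(x)=\operatorname{dist}(x,\partial\Omega)$ and take $\zeta=\min\{1,(d/\delta-1)_+\}$. Then
\[
\int_0^{t_1}\!\!\iint u\,\cT\zeta\leq\frac1\delta\int_0^{t_1}\!\!\iint_{\{\delta<d<2\delta\}}f\,(v\cdot\nabla d)_+.
\]
The set $\{d<2\delta,\ x_1<\rho\}$ has measure $O(\delta\rho)$, so it contributes $O(\rho)$. The contribution of $\{x_1\geq\rho\}$ tends to zero with $\delta$, by the boundary condition and dominated convergence. Thus the right side tends to zero, and Gr\"onwall's inequality applies.
\end{proof}

\section{Decay estimates in the cusp}\label{s:decay}

Define
\[
\kappa(s)=\frac{r'(s)}{r(s)}=-k'(s)=3s^{-4}k(s)\log k(s).
\]
As $s\to0$, we have $k/\kappa\to0$, $|\kappa'|/\kappa^2\to0$, and $r^\theta\kappa\to0$ for each $\theta>0$. After decreasing $s_1$, we may assume $k\geq4$, $r\kappa\leq1$ and $|\kappa'|\leq\kappa^2/4$ on $(0,s_1]$.

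\begin{proposition}\label{p:needle}
Let $f$ be a solution with absorbing boundary on $[0,T)$, and let $t_1<T$. There are constants $B,C$ such that, for $0<t\leq t_1$, $x\in\Omega$ with $s=x_1<s_1$, and $v\in\R^3$,
\[
\bar a^f(t,x,v)\leq Ck(s)\min\big\{1,\ r(s)^2(\kappa(s)+t^{-1}+B)^2\big\}\,I.
\]
\end{proposition}

\begin{proof}
Let $f\leq K\br v^{-6}$ on $[0,t_1]$. In this proof, $C$ depends only on $K$. With $B\geq2/r(s_1)$ to be chosen, and for $\eps\in(0,1]$, define
\[
\Lambda=\kappa(s)+t^{-1}+B,\qquad w_\eps=r(s)\Lambda+\eps,\qquad P=2+\frac{x'\cdot v'}{r(s)|v'|}\in[1,3],
\]
and the barrier
\[
\psi_\eps=42^3K\br{v_1}^{-3}\,\frac{w_\eps^3}{|v'|^3}\,P.
\]
Wherever $w_\eps\geq1$, we have $\psi_\eps\geq K\br v^{-6}\geq f$. In particular, $f\leq\psi_1$.

\emph{Step 1: the barrier controls the diffusion.} Suppose $f\leq\psi_\eps$, and write $w=w_\eps$. Splitting at $|v'|=w\br{v_1}$ gives
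\[
\int f\dd v'\leq Cw^2\br{v_1}^{-4}.
\]
Consider $\int|v-u|^{-1}f(u)\dd u$. The region $|u_1-v_1|\geq w$ contributes at most $Cw^2(1+\log_+(1/w))$. For fixed $u_1$, splitting at $|u'-v'|=w$ gives $\int|v'-u'|^{-1}f\dd u'\leq Cw$, so the remaining region contributes at most $Cw^2$. Since $w\geq r=e^{-k}$ and $|\bar a^f|\leq C$, we conclude
\begin{equation}\label{e:a-w}
\bar a^f\leq Ck\min\{1,w_\eps^2\}\,I.
\end{equation}

\emph{Step 2: if $f\leq\psi_{2\eps}$, then $f\leq\psi_\eps$.} Write $w=w_\eps$ and $\psi=\psi_\eps$. Since $w_{2\eps}\leq2w$, estimate \eqref{e:a-w} holds with $w$, after enlarging $C$. On the set $\{f>\psi\}$, the bound $f\leq K\br{v_1}^{-6}$ forces
\begin{equation}\label{e:far}
|v'|\geq42\br{v_1}w\geq42\br{v_1}r\Lambda.
\end{equation}
We have
\[
\cT P=\frac{|v'|}{r}-v_1\kappa(P-2),\qquad |\partial_tw|\leq\frac wt,\qquad |\partial_sw|\leq2\kappa w.
\]
Using \eqref{e:far}, we find
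\[
\frac{\cT\psi}{\psi}\geq\frac{|v'|}{3r}-7|v_1|\kappa-\frac3t\geq7\Lambda.
\]
Also $|D_v^2\psi|\leq C(1+|v'|^{-2})\psi\leq C\max\{1,w^{-2}\}\psi$, so $\tr(\bar a^fD_v^2\psi)\leq Ck\psi$. Because $k/\kappa\to0$, we can fix $B$, independently of $\eps$, so that $7\Lambda\geq Ck+8\pi K$ for all $s<s_1$. Then $u=(f-\psi)_+$ satisfies, where it is positive,
\[
\cT u-\tr(\bar a^fD_v^2u)\leq8\pi f^2-8\pi K\psi\leq8\pi Ku.
\]
Near $s=s_1$ we have $w\geq1$, so $u$ vanishes there and extends by zero to the rest of $\Omega$. As $t\to0$, we have $\psi\to\infty$ pointwise, so $\iint u\to0$. Lemma \ref{l:compare} gives $u\equiv0$.

By induction, $f\leq\psi_{2^{-j}}$ for all $j$. Let $\eps=2^{-j}\to0$ in \eqref{e:a-w}.
\end{proof}

\section{Lower bounds and blow-up}\label{s:lower}

\begin{proof}[Proof of Theorem \ref{t:cusp}(b) and (c)]
Fix $0<F_1<F_*$ and $0<t_1<\min\{T,1/(8\pi F_1)\}$, and put
\[
F(t)=\frac{F_1}{1-8\pi F_1t}.
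\]
We will show that $\|f(t_1)\|_{L^\infty}\geq F(t_1)$. Below, $s_0$ is a small parameter, and constants may depend on $f$, $F_1$ and $t_1$, but not on $s_0$.

\emph{Step 1: a shrinking tube.} Let $\mu=s_0/t_1$, and consider the trajectory
\[
x_c(t)=(2s_0-\mu t,0,0),\qquad v_c=(-\mu,0,0),\qquad 0\leq t\leq t_1.
\]
We write $r,k,\kappa$ for the values of these functions at $2s_0-\mu t$, and use the subscript $0$ for their values at $t=0$. With $\Gamma=\mu\kappa$, we have
\[
\dot r=-\Gamma r,\qquad \dot k=\Gamma,\qquad 0\leq\dot\Gamma\leq\Gamma^2/4.
\]
In particular, $\Gamma\leq2\Gamma_0$ for $t\leq1/\Gamma_0$. Define $\hat t=t+r_0^{3/2}$, $y=(\Gamma_0\hat t\,)^{1/2}$, and
\[
\omega_1=r\Gamma,\qquad \omega_2=r\Gamma_0\frac{e^{-y}}{y},\qquad \omega=\frac{\omega_1+\omega_2}{8},\qquad \rho(t)=\frac{r(t_1)}8+\int_t^{t_1}\omega.
\]
Since $\int_t^{t_1}\omega_1\leq r(t)$ and $\int_t^{t_1}\omega_2\leq2r(t)$, we have $\rho\leq r/2$. For small $s_0$, the ball $|x-x_c|\leq\rho$ therefore lies in $\Omega$. On this ball, $r(x_1)$, $k(x_1)$ and $\kappa(x_1)$ are comparable to $r$, $k$ and $\kappa$. Moreover,
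\[
\omega(0)\leq r_0\Gamma_0+r_0^{1/4}\Gamma_0^{1/2}\to0\quad\text{as }s_0\to0.
\]

For small $s_0$, we have $\kappa\geq B$ and $\mu\leq1$. Also $\min\{1,r/t\}\lesssim r/\hat t$, because $r\geq r_0^{3/2}$ when $t\leq r_0^{3/2}$. Proposition \ref{p:needle} now gives $\bar a^f\leq A(t)I$ on the ball, where
\begin{equation}\label{e:A}
A=C\mu^{-2}kr^2(\Gamma+\hat t^{\,-1})^2.
\end{equation}

Let $\theta=-\dot\omega/\omega$. Direct computation shows
\[
\frac\Gamma2\leq-\frac{\dot\omega_1}{\omega_1}\leq\Gamma,\qquad -\frac{\dot\omega_2}{\omega_2}=\Gamma+\frac{1+y}{2\hat t}.
\]
Since $y/\hat t\leq(\Gamma_0+\hat t^{\,-1})/2$, it follows that
\begin{equation}\label{e:theta}
\Gamma/2\leq\theta\leq2\Gamma+\hat t^{\,-1}.
\end{equation}
We also have
\[
\theta\omega^2\gtrsim\Gamma\omega_1^2+\frac{\omega_2^2}{\hat t}=r^2\Gamma^3+\frac{r^2\Gamma_0e^{-2y}}{\hat t^{\,2}}\gtrsim r^2\Gamma(\Gamma+\hat t^{\,-1})^2.
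\]
The last inequality uses $\Gamma\leq2\Gamma_0$ when $y\leq1$, and $\hat t^{\,-1}\leq\Gamma$ when $y\geq1$. Set $L=2\log k$. By \eqref{e:A} and the formula for $\kappa$,
\begin{equation}\label{e:small}
\frac{AL}{\theta\omega^2}\lesssim\frac{k\log k}{\mu^3\kappa}\lesssim\frac{s_0^4}{\mu^3}\lesssim s_0.
\end{equation}
This is where the thinness of the cusp is used. We take $s_0$ so small that the left side is at most $1/6$.

\emph{Step 2: the barrier.} Let
\[
Z=\frac{|v-v_c|^2}{\omega^2},\qquad E=e^{L(Z-1)}.
\]
Since $0\leq\dot L=2\Gamma/k\leq\theta$, we have $\cT E\geq\theta E(2LZ-1)$. On the ball, \eqref{e:small} gives
\[
\tr(\bar a^fD_v^2E)\leq\frac{AL}{\omega^2}(4LZ+6)E\leq\theta E(LZ+1).
\]
Hence
\[
\cT E-\tr(\bar a^fD_v^2E)\geq\theta E(LZ-2)\geq-2e^2\theta k^{-2},
\]
because $E\leq e^2k^{-2}$ when $LZ\leq2$. To compensate, let $D(t)=2e^2\int_0^t\theta k^{-2}$. By \eqref{e:theta} and $\dot k=\Gamma$,
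\[
D(t_1)\lesssim k_0^{-1}+k_0^{-2}\log(1+t_1r_0^{-3/2})\lesssim k_0^{-1}.
\]
Now define
\[
\underline f=F-\frac{F^2}{F_1}(D+E).
\]
Using $\dot F=8\pi F^2$, we obtain on the ball
\[
\cT\underline f-\tr(\bar a^fD_v^2\underline f)\leq8\pi F^2-16\pi\frac{F^3}{F_1}(D+E)\leq8\pi\underline f^2.
\]

\emph{Step 3: comparison.} Let $u=(\underline f-f)_+$ and $\zeta=(\rho-|x-x_c|)_+$. Where both are positive, \eqref{e:sub} holds with constant $16\pi F(t_1)$. If $u>0$, then $\underline f>0$, so $E<1$ and $|v-v_c|<\omega$. At such points $\cT\zeta\leq0$, since $\dot\rho=-\omega$.

For small $s_0$, continuity gives $f_0>F_1\geq\underline f(0)$ on $\{|x-x_c|\leq\rho(0),\ |v-v_c|\leq\omega(0)\}$. Thus $\iint\zeta u\to0$ as $t\to0$, and \eqref{e:kato} yields $\zeta u\equiv0$. In particular,
\[
f(t_1,x_c(t_1),v_c)\geq F(t_1)-Ck_0^{-1}.
\]
Let $s_0\to0$ and then $F_1\to F_*$. This proves the lower bound in (b) for $t<\min\{T,1/(8\pi F_*)\}$. Since $f$ is bounded on compact subintervals of $[0,T)$, it also proves $T\leq1/(8\pi F_*)$.

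For (c), let $M(t)=F_0/(1-8\pi F_0t)$. Lemma \ref{l:compare} applies to $u=(f-M)_+$ and gives $f\leq M$.
\end{proof}

\section{Existence}\label{s:exist}

\begin{proof}[Proof of Theorem \ref{t:cusp}(a)]
Keep $M(t)$ as above, and fix $t_1<1/(8\pi F_0)$.

\emph{Step 1: approximation.} Let $\varphi_j(t,x,v)$ be a smooth probability density supported in $\{1/j<t<2/j,\ |x|,|v|<1/j\}$. We define $f_j$ together with
\[
g_j=\varphi_j*f_j,\qquad A_j=\bar a^{g_j}+j^{-1}I,
\]
where $f_j$ is extended by zero for $t<0$ and for $x\notin\Omega$. Given $(t,x,v)$, consider the process started at $(x,v)$ with
\[
\dd X_s=-V_s\dd s,\qquad \dd V_s=\sqrt{2A_j(t-s,X_s,V_s)}\dd W_s.
\]
Let $\sigma$ be the exit time of $X$ from $\Omega$, and set
\begin{equation}\label{e:FK}
f_j(t,x,v)=\mathbb E\Big[1_{\{\sigma>t\}}f_0(X_t,V_t)\exp\Big(8\pi\int_0^tg_j(t-s,X_s,V_s)\dd s\Big)\Big].
\end{equation}
Because of the time delay in $\varphi_j$, this defines $f_j$ successively on intervals of length $1/j$. The coefficients are smooth. By the Feynman--Kac formula and H\"ormander's theorem, $f_j$ is a smooth solution of
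\begin{equation}\label{e:approx}
\cT f_j=\tr(A_jD_v^2f_j)+8\pi g_jf_j
\end{equation}
in the interior.

\emph{Step 2: upper bounds.} As in \cite{GH}, we use a barrier with a growing velocity scale. Let
\[
\psi=8M(t)\br{v/R(t)}^{-6},\qquad \dot R=C_1MR,
\]
with $R(0)\geq1$ so large that $f_0\leq\psi(0)$. We claim that $f_j\leq\min\{M,\psi\}$ for $j\geq1/F_0$.

If this holds up to some time, then for a further time $1/j$ we have $g_j\leq M$ and $g_j\leq C\psi$. Hence $A_j\leq CMR^2I$, with $C$ an absolute constant. So $M$ is a supersolution of \eqref{e:approx}. The same is true of $\psi$ when $C_1$ is large, because
\[
\tr(A_jD_v^2\psi)\leq\frac{CM|v|^2}{R^2+|v|^2}\psi,\qquad \partial_t\psi=8\pi M\psi+\frac{6C_1M|v|^2}{R^2+|v|^2}\psi.
\]
It\^o's formula and \eqref{e:FK} prove the claim on the longer interval. In particular, $\tr A_j\leq\Lambda_1$ on $[0,t_1]$, with $\Lambda_1$ independent of $j$.

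\emph{Step 3: lower bounds.} For $\omega\in(0,1)$, let
\[
p=\omega^2\Big(1-\frac t{2t_1}\Big)-|v|^2,\qquad \phi=e^{-C_2t}p_+^m.
\]
Where $p>0$,
\[
\cT\phi-\tr(A_jD_v^2\phi)=e^{-C_2t}p^{m-2}\Big[-C_2p^2-\frac{m\omega^2}{2t_1}p+2mp\tr A_j-4m(m-1)\,v\cdot A_jv\Big].
\]
If $\tr A_j\leq\omega^2/(4t_1)$, the bracket is nonpositive. Otherwise, for large $j$, Lemma \ref{l:elliptic} gives $A_j\geq\lambda_0I$. In that case the bracket is nonpositive for $|v|\geq\omega/2$, provided $(m-1)\lambda_0\geq2\Lambda_1$. For $|v|\leq\omega/2$ we have $p\geq\omega^2/4$, and the bracket is nonpositive once $C_2$ is large.

So $\phi$ is a subsolution. If $\operatorname{dist}(x,\partial\Omega)>\omega t_1$, the process cannot leave $\Omega$ while $|V_s|\leq\omega$. Stopping it when $p$ vanishes, we obtain $f_j(t,x,v)\geq c\,\phi(t,v)$ for such $x$, with $c>0$ independent of $j$. By Lemma \ref{l:elliptic}, the matrices $A_j$ are then uniformly elliptic on each compact subset of $(0,t_1]\times\Omega\times\R^3$, for large $j$.

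\emph{Step 4: the limit.} Equation \eqref{e:approx} can be written in divergence form with bounded lower order terms. By (L1) and a diagonal argument, a subsequence of $f_j$ converges locally uniformly to some $f$ on $(0,1/(8\pi F_0))\times\Omega\times\R^3$. By Step 2, $g_j\to f$ and $A_j\to\bar a^f$ locally uniformly. By (L2), $\cT f$ and $D_v^2f$ are in $L^2_{\rm loc}$, and $f$ solves \eqref{e:main}.

Finally, $\mathbb E\sup_{s\leq h}|V_s-v|^2\leq Ch$ uniformly in $j$. With \eqref{e:FK}, this shows that $f$ attains $f_0$ continuously in the interior. Now let $x_0\in\partial\Omega\setminus\{0\}$ and $v_0\cdot\mathbf n(x_0)<0$. For small $h$ and $(x,v)$ sufficiently close to $(x_0,v_0)$, the process exits before time $h$ unless $V$ moves by a fixed amount. So $f_j(t,x,v)\leq M(t)\,\mathbb P(\sigma>h)\leq Ch$ for $h\leq t\leq t_1$. This gives the boundary condition.
\end{proof}

\section{Blow-up with a source}\label{s:source}

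Any nonnegative $f$ solves the forced equation with $S=\cT f-Q(f,f)$, which we call its residual. Our task is to construct an unbounded $f$ with a small residual.

\subsection{Change of variables}
For $z=(\xi,\eta)\in\R^3\times\R^3$ and $e=(e_1,e_2)\in\R^2\setminus\{0\}$, let $\nabla_e=e_1\nabla_\xi+e_2\nabla_\eta$ and
\[
Q_e(g,h)=\tr\Big(\int_{\R^3}a(u)\,g(\xi-e_1u,\eta-e_2u)\dd u\ \nabla_e^2h\Big)+8\pi gh.
\]
Because $a$ is homogeneous of degree $-1$, the operator $Q_e$ depends only on the line through $e$. This is the special feature of the Coulomb case. If
\begin{equation}\label{e:coords}
f=Fh(\tau,\xi,\eta),\qquad \tau=Ft,\quad \xi=\frac vU,\quad \eta=\frac{x-tv}{\ell},\quad \ell=\frac{\eps U}{F},
\end{equation}
then
\begin{equation}\label{e:residual}
\cT f-Q(f,f)=F^2\big[\partial_\tau h-Q_{e(\tau)}(h,h)\big],\qquad e(\tau)=(1,-\tau/\eps).
\end{equation}
For $\tau\gg\eps$, the operator $Q_{e(\tau)}$ is close to $Q_\infty:=Q_{(0,1)}$. This is the Landau operator in $\eta$, with $\xi$ as a parameter.

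On $\R^6$ or $\R^3$, define
\[
\|h\|_{X^m_p}=\max_{|\beta|\leq m}\|\br z^p\partial^\beta h\|_{L^\infty}.
\]
We fix $q=11/4$ and abbreviate $X^m=X^m_q$.

\begin{lemma}\label{l:bilinear}
Let $2<p<3$. There is $c>0$ such that, for unit vectors $e$ and $e'$,
\[
\|Q_e(g,h)\|_{X^m_p}\lesssim\|g\|_{X^m_p}\|h\|_{X^{m+2}_p},\qquad
\|Q_e(h,h)-Q_{e'}(h,h)\|_{X^m_p}\lesssim|e-e'|^c\|h\|_{X^{m+2}_p}^2.
\]
\end{lemma}

\begin{proof}
We have $\br{(\xi-e_1u,\eta-e_2u)}\geq\br{u-u_0}$ with $u_0=e_1\xi+e_2\eta$. Uniformly in $u_0$,
\[
\int_{|u|>\rho}|u|^{-1}\br{u-u_0}^{-p}\dd u\lesssim\br\rho^{2-p}.
\]
Taking $\rho=0$ bounds the diffusion matrix and its derivatives, which gives the first estimate. For the second, split the integral at $|u|=\rho\geq1$. The difference of the two matrices is $O(|e-e'|\rho^3+\rho^{2-p})$, and we optimize in $\rho$.
\end{proof}

\begin{lemma}\label{l:homogeneous}
Let $m\geq4$ and $0\leq h_0\in X^m$. The problem $\partial_\tau h=Q_\infty(h,h)$, $h(0)=h_0$, has a unique nonnegative solution that is bounded in $X^m$, on a time interval depending only on $m$ and $\|h_0\|_{X^m}$. The same holds for the space homogeneous Landau equation on $\R^3$.
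\end{lemma}

\begin{proof}
Iterate the linear problem $\partial_\tau h_{j+1}=Q_\infty(h_j,h_{j+1})$. The function $\br z^qh_{j+1}$ solves an equation as in (L3), whose coefficients are bounded in $W^{m,\infty}$ by $C\|h_j\|_{X^m}$. So the iterates are nonnegative and stay below $C_m\|h_0\|_{X^m}$ in $X^m$ for a short time. The difference $w=h_{j+1}-h_j$ solves
\[
\partial_\tau w=Q_\infty(h_j,w)+Q_\infty(h_j-h_{j-1},h_j).
\]
By the maximum principle and Lemma \ref{l:bilinear}, the iteration contracts in $X^0$ on a short interval. The same estimate gives uniqueness.
\end{proof}

\subsection{The profile}
We use the following elementary bound for the heat semigroup on $\R^3$, which holds because $q<3$:
\begin{equation}\label{e:heat}
|\partial_s^je^{s\Delta}g(\xi)|\lesssim(1+s)^{-j}(1+s+|\xi|^2)^{-q/2}\|g\|_{X^{2j}}.
\end{equation}
For $s\leq1$, one puts the derivatives on $g$. For $s\geq1$, one puts them on the kernel. Likewise, $e^{s\Delta}g\gtrsim(1+s+|\xi|^2)^{-q/2}$ if $g\gtrsim\br\xi^{-q}$.

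The next proposition closes the cycle exactly. It says that a suitable heating profile $\mathsf a$ turns the outcome $G$ of one cycle into the data for the next, with a gain $\lambda$.

\begin{proposition}\label{p:profile}
There are $\tau_*\in(0,1)$, $\lambda>1$, a radial function $G$ on $\R^3$, and a function $\mathsf a\geq0$ on $\R^3$, with
\[
\mathsf a(0)=0,\qquad 1+\mathsf a\approx\br\eta^2,\qquad |\partial^\beta\mathsf a|\lesssim\br\eta^{2-|\beta|}\quad(|\beta|\leq100),
\]
such that the following holds. The function
\[
h_0(\xi,\eta)=\lambda^{-1}\big(e^{\mathsf a(\eta)\Delta}G\big)(\xi)
\]
belongs to $X^{100}$. The solution $h^\infty$ of $\partial_\tau h=Q_\infty(h,h)$ with data $h_0$ is bounded in $X^{100}$ on $[0,\tau_*]$ and satisfies $h^\infty\approx\br z^{-q}$. Finally, $H:=h^\infty(\tau_*)$ satisfies $H(0,\eta)=G(\eta)$.
\end{proposition}

\begin{proof}
Let $g_0(\eta)=(1+\mu|\eta|^2+|\eta|^4)^{-q/4}$. Then $Q(g_0,g_0)(0)=8\pi+O(\mu)$, and we fix $\mu>0$ so that this is positive. Let $g(\tau)$ be the space homogeneous solution in $X^{300}$ with data $g_0$, which is radial by uniqueness. Put $G=g(\tau_*)$ and $\lambda=G(0)$. For small $\tau_*$, we have $\lambda>1$ and $\|G-g_0\|_{X^{298}}\lesssim\tau_*$. All constants below are uniform as $\tau_*\to0$.

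Since $\eta\cdot\nabla g_0\leq-c|\eta|^2\br\eta^{-q-2}$, we have
\[
\partial_s(e^{s\Delta}g_0)(0)=\frac1{2s}\,e^{s\Delta}(\eta\cdot\nabla g_0)(0)\leq-c(1+s)^{-q/2-1}.
\]
By \eqref{e:heat} applied to $G-g_0$, the function $\Phi(s)=(e^{s\Delta}G)(0)$ obeys the same inequality when $\tau_*$ is small. Also $\Phi\approx(1+s)^{-q/2}$ and $|\Phi^{(j)}|\lesssim(1+s)^{-q/2-j}$. Thus $\Phi$ is a diffeomorphism from $[0,\infty)$ onto $(0,\lambda]$, with
\[
1+\Phi^{-1}(p)\approx p^{-2/q},\qquad |(\Phi^{-1})^{(j)}(p)|\lesssim p^{-2/q-j}.
\]
Define $\mathsf a=\Phi^{-1}(\lambda g_0)$. The bounds on $\mathsf a$ follow from $|\partial^\beta g_0|\lesssim\br\eta^{-|\beta|}g_0$.

By the chain rule and \eqref{e:heat}, $h_0$ is bounded in $X^{100}$ and $h_0\approx\br z^{-q}$, uniformly in $\tau_*$. Lemma \ref{l:homogeneous} then gives $h^\infty$ on $[0,\tau_*]$ for small $\tau_*$, and $\|h^\infty-h_0\|_{X^0}\lesssim\tau_*$ gives $h^\infty\approx\br z^{-q}$. By construction $h_0(0,\cdot)=g_0$, so uniqueness gives $h^\infty(\tau,0,\cdot)=g(\tau)$.
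\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{t:source}]
We choose a large $M$ first, and then a small $\eps_0$. Define
\[
\eps_{n+1}^M=\frac{\eps_n^{M+1}}{\tau_*},\qquad U_n=\eps_n^M,\qquad F_n=\lambda^n,\qquad \ell_n=\frac{\eps_nU_n}{F_n},\qquad \delta_n=\eps_n^{M/4}.
\]
Then $\eps_n^2\leq\eps_{n+1}\leq\eps_n^{1+1/(2M)}$. So for any given $c>0$, we have $F_n\leq\eps_n^{-c}$ for all $n$ once $\eps_0$ is small. Let
\[
t_0=0,\qquad t_{n+1}=t_n+\frac{\tau_*}{F_n}+\frac{\delta_{n+1}}{F_{n+1}},\qquad T=\lim_{n\to\infty} t_n.
\]
Then $T-t\approx1/F_n$ for $t\in[t_n,t_{n+1}]$.

In cycle $n$ we use the variables \eqref{e:coords}, with $t-t_n$ in place of $t$, and we drop the index $n$. The cycle consists of a heating phase $-\delta\leq\tau\leq0$ and a growth phase $0\leq\tau\leq\tau_*$. It will end with
\begin{equation}\label{e:end}
h(\tau_*,z)=\chi(\eps z)H(z).
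\end{equation}
Cycle $0$ has no heating phase and starts from $h_*:=\chi(\eps z)h_0$.

Until Step 4, the exponents $C$ and $c>0$ are independent of $M$, $n$ and $\eps_0$. Each cycle restarts from \eqref{e:end}, so no loss of derivatives accumulates, and the $100$ derivatives of Proposition \ref{p:profile} cover all those used below.

\emph{Step 1: heating.} Here we use $y=x/\ell$ in place of $\eta$. The two agree at $\tau=0$. In the variables $(\xi,y)$, the residual is $F^2[\partial_\tau h-\cN(h)]$, where
\[
\cN(h)=Q_{(1,0)}(h,h)-\eps^{-1}\xi\cdot\nabla_yh.
\]
Since $U_n=\ell_{n-1}F_{n-1}/\tau_*$, the final state \eqref{e:end} of the previous cycle becomes
\[
P(\xi,y)=\lambda^{-1}\big(\chi(\eps_{n-1}\,\cdot)H\big)(\eps'\xi,\ \eps''y-\xi),\qquad \eps'=\frac{\eps_{n-1}}{\tau_*},\quad \eps''=\frac{\eps_n}{\lambda\tau_*}.
\]
Choose $\varrho=\eps^{-C}$ so that $P$ is supported in the ball of radius $\varrho$, and $\mathsf a(y)\leq\varrho^2$ on its support.

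Let $\varphi$ be smooth and nondecreasing, equal to $0$ near $-1$ and to $1$ near $0$. Put $B(\tau,y)=\varphi(\tau/\delta)\mathsf a(y)$, and define
\[
h^{(0)}=e^{B\Delta_\xi}P,\qquad h^{(1)}(\tau)=\int_{-\delta}^\tau e^{(B(\tau)-B(\sigma))\Delta_\xi}\cN(h^{(0)}(\sigma))\dd\sigma,
\]
\[
h=\chi(\xi/\varrho^2)\big(h^{(0)}+h^{(1)}\big).
\]
For times up to $\varrho^2$, the heat semigroup is bounded on $L^\infty$ with weight $e^{|\xi|/\varrho}$ or $e^{|\xi|/(2\varrho)}$. Each $y$-derivative of the semigroup costs a factor $\eps^{-C}$ and two $\xi$-derivatives. Hence, for $|\beta|\leq10$,
\[
|\partial^\beta h^{(0)}|\leq\eps^{-C}e^{-|\xi|/\varrho},\qquad |\partial^\beta h^{(1)}|\leq\delta\eps^{-C}e^{-|\xi|/(2\varrho)}.
\]
In particular, the errors caused by the cutoff are smaller than any power of $\eps$. Since $(\partial_\tau-\partial_\tau B\,\Delta_\xi)(h^{(0)}+h^{(1)})=\cN(h^{(0)})$, we obtain
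\begin{equation}\label{e:heating}
\partial_\tau h-\cN(h)=\partial_\tau B\,\Delta_\xi h+O(\delta\eps^{-C}),\qquad h\geq-\delta\eps^{-C},\qquad h(-\delta)=P.
\end{equation}

We claim that, for large $M$, the state $h_*:=h(0)$ satisfies
\begin{equation}\label{e:close}
\|h_*-h_0\|_{X^4_{5/2}}\lesssim\eps^c.
\end{equation}
The contributions of $h^{(1)}$ and of the cutoff are $O(\delta\eps^{-C})$, so it suffices to treat $e^{\mathsf a(y)\Delta}P$. The derivatives of $P$ are $O(\br{\xi-\eps''y}^{-q})$. By \eqref{e:heat} and $1+\mathsf a\approx\br y^2$, the function $e^{\mathsf a(y)\Delta}P$ is therefore bounded in $X^{10}$, uniformly in $n$.

Next, $H(0,-\xi)=G(\xi)$ and $\eps'\lesssim\eps^{1/2}$. So for $|y|\leq\eps^{-1/2}$ and all $\xi$, we have $|P-G(\xi)/\lambda|\lesssim\eps^{1/2}$. The heat semigroup is a contraction on $L^\infty$, so $|e^{\mathsf a(y)\Delta}P-h_0|\lesssim\eps^{1/2}$ for such $y$. Use this bound for $|z|\leq\eps^{-1/10}$, and the decay $\br z^{-q}$ for larger $|z|$. The difference is then $O(\eps^c)$ in $X^0_{5/2}$, and interpolation with the bound in $X^{10}$ gives \eqref{e:close}. This estimate also holds in cycle $0$.

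\emph{Step 2: growth.} Let $\zeta(\tau)\in[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ for $\tau\geq\tau_*/2$. Define
\[
\mathcal E=Q_{e(\tau)}(h^\infty,h^\infty)-Q_\infty(h^\infty,h^\infty),\qquad \hat h=h^\infty+\zeta\int_0^\tau\mathcal E.
\]
By Lemma \ref{l:bilinear}, $\|\mathcal E(\tau)\|_{X^4}\lesssim\min\{1,\eps/\tau\}^c$. Thus $\|\hat h-h^\infty\|_{X^4}\lesssim\eps^c$, and in particular $\hat h>0$. Moreover,
\[
\partial_\tau\hat h-Q_{e(\tau)}(\hat h,\hat h)=(\zeta-1)\mathcal E+\zeta'\int_0^\tau\mathcal E+Q_{e(\tau)}(h^\infty,h^\infty)-Q_{e(\tau)}(\hat h,\hat h)=O(\eps^c).
\]
Now set
\[
h=\frac{\hat h}{h_0}\big[\zeta h_*+(1-\zeta)\chi(\eps z)h_0\big].
\]
Then $h(0)=h_*$, and \eqref{e:end} holds. Since $h_0\approx\br z^{-q}$, the quotient $\hat h/h_0$ and its $\tau$-derivative are bounded in $C^2$. By \eqref{e:close}, both $h-\hat h$ and $\partial_\tau(h-\hat h)$ are $O(\eps^c)$ in $X^2_{5/2}$. Lemma \ref{l:bilinear} now gives
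\begin{equation}\label{e:growth}
\partial_\tau h-Q_{e(\tau)}(h,h)=O(\eps^c).
\end{equation}
Also $h\geq-\delta\eps^{-C}$, and $h\geq0$ for $\tau\geq\tau_*/2$.

\emph{Step 3: the beam, and positivity.} Let $f^\circ$ be the function equal to $F_nh$ in cycle $n$. Its residual is small except for the term $F^2\partial_\tau B\,\Delta_\xi h$ in \eqref{e:heating}. We cancel this term by adding a beam.

Fix a smooth radial $b_0\geq0$, supported in $\{1<|v|<2\}$, with $\bar a^{b_0}(0)=I$. During the heating phase, let
\[
b=\mathsf b(t,x)\,b_0(v),\qquad \mathsf b=FU^2\chi(y/\varrho)\,\partial_\tau B\geq0.
\]
Fix $C_1$, independent of $M$, such that throughout the cycle
\[
0\leq\mathsf b\leq FU^2\delta^{-1}\eps^{-C_1},\qquad h\geq-\delta\eps^{-C_1},\qquad \operatorname{supp}h\subset\{|z|\leq\eps^{-C_1}\}.
\]
For large $M$, the supports of $b$ and $f^\circ$ are disjoint. On the support of $f^\circ$, we have $\bar a^{b_0}=I+O(U\eps^{-C})$. Therefore
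\[
Q(b,f^\circ)=F^2\big[\partial_\tau B\,\Delta_\xi h+O(U\delta^{-1}\eps^{-C})\big],
\]
which gives the required cancellation. The other terms containing $b$ satisfy
\[
|\cT b|+|Q(f^\circ+b,b)|\leq F^2\eps^{-C}(U^2\delta^{-2}+U\delta^{-1}).
\]
These errors are $O(F^2\eps)$ for large $M$, since $U/\delta=\eps^{3M/4}$.

To restore positivity, take a smooth $\zeta_1\geq0$ supported in $(-\tau_*,\tau_*)$ and equal to $1$ on $[-\tau_*/2,\tau_*/2]$. For $n\geq1$, in the variables \eqref{e:coords} of cycle $n$, let
\[
p_n=F\delta\eps^{-C_1-1}\zeta_1(\tau)\chi(\eps^{C_1+1}z).
\]
This dominates the negative part of $f^\circ$ in cycle $n$. It vanishes during all heating phases except the $n$th, where
\[
|Q(b,p_n)|\lesssim\mathsf b\cdot FU^{-2}\delta\eps^{C_1+1}\lesssim F^2\eps.
\]
The variables of consecutive cycles differ by a linear map whose norm and inverse norm are at most $\eps^{-C}$. So Lemma \ref{l:bilinear} bounds the collision terms pairing $p_n$ with $f^\circ$, $p_n$ or $p_{n\pm1}$ by $F^2\delta\eps^{-C}$. The same bound holds directly for $\cT p_n$ and $Q(p_n,b)$.

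Fix $M$ large enough for all of the above. Let $f^\flat$ be the sum of $f^\circ$, all the beams, and all the $p_n$. It is nonnegative. By \eqref{e:heating} and \eqref{e:growth}, after decreasing $c$ to absorb powers of $F_n$,
\begin{equation}\label{e:flat}
|\cT f^\flat-Q(f^\flat,f^\flat)|\leq\eps_n^c\quad\text{almost everywhere for }t\in[t_n,t_{n+1}].
\end{equation}

\emph{Step 4: smoothing.} From now on, exponents may depend on $M$. On $[t_n,t_{n+2}]$, the $(x,v)$-derivatives of $f^\flat$ up to order three are bounded and Lipschitz in $t$, with constants $\eps_n^{-C}$.

Let $\nu(t)>0$ be smooth and decreasing, with $\nu(t_n)=\eps_n^{M'}$ and $|\nu'|+|\nu''|\lesssim F_n^2\eps_n^{M'}$ on $[t_n,t_{n+1}]$. For a smooth probability density $\phi$ supported in $(0,1)\times B_1\times B_1$, define
\[
f(t,x,v)=\int f^\flat\big(t+\nu(t)s,\ x+\nu(t)\tilde x,\ v+\nu(t)\tilde v\big)\,\phi(s,\tilde x,\tilde v)\dd s\dd\tilde x\dd\tilde v.
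\]
Then $f$ is smooth and nonnegative on $[0,T)\times\R^6$.

The function $Q(f^\flat,f^\flat)-v\cdot\nabla_xf^\flat$ is Lipschitz with constant $\eps_n^{-C}$, and it changes by $O(\nu\eps_n^{-C})$ when $f^\flat$ is replaced by $f$. Hence $S:=\cT f-Q(f,f)$ equals the corresponding average of the residual of $f^\flat$, up to an error $O((\nu+|\nu'|)\eps_n^{-C})$. Fix $M'$ large. By \eqref{e:flat}, on $[t_n,t_{n+1}]$,
\[
|S|\leq2\eps_n^c,\qquad |\nabla_{t,x,v}S|\leq\eps_n^{-C'}.
\]
For small $\alpha$, depending only on $c$ and $C'$, interpolation bounds the $C^\alpha$ norm of $S$ on this interval by a constant times $\eps_n^{c/2}$. These norms are summable, and their sum tends to zero with $\eps_0$. Extended by zero for $t\geq T$, the source $S$ therefore has the stated properties.

It remains to check the claims about $f$. In each cycle we have $|h|\lesssim1$. We also have $h(\tau,0)\gtrsim1$, by $\mathsf a(0)=0$ in the heating phase and by $h^\infty\approx\br z^{-q}$ in the growth phase. Thus $\|f(t)\|_{L^\infty}\approx F_n\approx(T-t)^{-1}$ on $[t_n,t_{n+1}]$.

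On the same interval, $f$ is supported in $\{|x|\leq\eps_n\}$. Apart from the beams, whose amplitude tends to zero, it is supported in $\{|v|\leq\eps_n\}$. Since $F_n\eps_n^{3/p}\to0$ for each $p<\infty$, the proof is complete.
\end{proof}

\end{document}
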